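\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\CF}{\widehat{\mathit{CF}}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\EH}{\mathit{EH}}
\newcommand{\spinc}{\mathrm{spin}^{c}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

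\begin{document}

\title{Seifert genus and the Cabling Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cabling Conjecture predicts that a positive reducing slope of a knot $K$ factors as $\ell k$, where $\ell$ is the order of a lens space summand and $g(K)\equiv(\ell-1)(k-1)/2 \pmod{\ell}$. We prove this congruence for every knot in $S^3$, up to an explicit error term that records a tight contact structure on the lens space. The error vanishes when $k\equiv-1\pmod\ell$, and in particular when the summand is $\R P^3$. It follows that a prime power dividing $g(K)-1$ is never a reducing slope, so for instance $\pm2$-surgery on a knot of odd genus is irreducible. We also show that a hyperbolic $L$-space knot can only split off lens spaces from one special family. The conjecture itself remains open.
\end{abstract}

\maketitle

\section{Introduction}

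Let $K$ be a non-trivial knot in $S^3$, and write $S^3_r(K)$ for the result of Dehn surgery on $K$ with slope $r$. The slope is \textit{reducing} if this manifold contains a $2$-sphere that bounds no ball. All known reducing slopes come from cables, among which we count torus knots. Put $L(\ell,k)=S^3_{\ell/k}(U)$ for the unknot $U$. If $K$ is the $(\ell,k)$-cable of a knot $J$, with winding number $\ell\geq2$ and $k\geq 1$, then
\begin{equation}
S^3_{\ell k}(K)\cong L(\ell,k)\,\#\,S^3_{k/\ell}(J)
\qquad\text{and}\qquad
g(K)=\ell\, g(J)+\frac{(\ell-1)(k-1)}{2}.
\label{eq:cable}
\end{equation}

\begin{conjecture}[Cabling Conjecture, Gonz\'alez-Acu\~na -- Short \cite{GAS86}]
A non-trivial knot in $S^3$ with a reducing slope is a cable, and the slope is that of its cabling annulus.
\end{conjecture}

The conjecture is known for torus knots \cite{Mos71} and satellite knots \cite{Sch90}, so only hyperbolic knots are at issue. It is also known for alternating knots \cite{MT92}, strongly invertible knots \cite{EM92}, knots of genus one \cite{BZ96}, knots of small bridge number \cite{Gro16}, and thin knots \cite{DeY25,BD25}. The proof for thin knots follows the top Alexander grading of $\HFK(K)$ into the Floer homology of the surgery, and relies on thinness to control Maslov gradings. We follow the same classes for an arbitrary knot. Their Maslov gradings are then unknown, but one of them is a contact invariant, and this restricts the $\spinc$ structure in which it can lie. The outcome is a version of the genus formula in \eqref{eq:cable}, taken modulo $\ell$, that holds for all knots.

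To state it, let $\ell\geq2$ and $k\geq1$ be coprime, and let $0<q<\ell$ be the inverse of $k$ modulo $\ell$. Expand
\[
\frac{\ell}{q}=[a_1,\dots,a_m]=a_1-\frac{1}{[a_2,\dots,a_m]},\qquad a_i\geq2,
\]
and define $p_0=0$, $p_1=1$, and $p_{i+1}=a_ip_i-p_{i-1}$.

\begin{theorem}
Let $r>0$ be a reducing slope for a non-trivial knot $K$ in $S^3$. Then $r=\ell k$ for coprime integers $\ell\geq 2$ and $k\geq1$ such that $S^3_r(K)\cong L(\ell,k)\,\#\,Y$ and
\begin{equation}
g(K)\equiv\frac{(\ell-1)(k-1)}{2}-\sum_{i=1}^m n_ip_i \pmod{\ell}
\label{eq:main}
\end{equation}
for some integers $0\leq n_i\leq a_i-2$.
\label{thm:main}
\end{theorem}

The Cabling Conjecture predicts that every $n_i$ is zero. This is automatic when $k\equiv-1\pmod\ell$, since then every $a_i$ equals $2$. In general the theorem leaves at most $\prod(a_i-1)$ of the $\ell$ residues for $g(K)$, and it always excludes some: if $0<k_0<\ell$ is the residue of $k$, then $g(K)-(\ell-1)(k-1)/2$ is not congruent to any of $1,\dots,k_0$.

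\begin{corollary}
Let $K$ be a non-trivial knot and let $r$ be a prime power dividing $g(K)-1$. Then $S^3_{r}(K)$ and $S^3_{-r}(K)$ are irreducible. In particular, $\pm2$-surgery on a knot of odd genus is irreducible.
\label{cor:primepower}
\end{corollary}

\begin{corollary}
If $S^3_r(K)\cong\R P^3\,\#\,Y$ with $r>0$ and $Y\not\cong S^3$ prime, then $g(K)\equiv (r-2)/4\pmod 2$.
\label{cor:RP3}
\end{corollary}

\begin{corollary}
No reducing slope of a hyperbolic slice knot $K$ divides $g(K)-1$. If $g(K)$ is odd, then no reducible surgery on $K$ has an $\R P^3$ summand.
\label{cor:slice}
\end{corollary}

Reducing slopes are non-zero \cite{Gab87} and integral \cite{GL87}, and a reducible surgery has a lens space summand \cite{GL89}. Matignon and Sayari showed that $|r|\leq 2g(K)-1$ when $K$ is not a cable \cite{MS03}. The extreme slope $2g(K)-1$ is of particular interest, because it is the only possible reducing slope for a hyperbolic $L$-space knot \cite{HLZ15}. Greene proved the conjecture for surgeries that are connected sums of lens spaces, and singled out this slope as the obstacle for general $L$-spaces \cite{Gre15}. Here Theorem \ref{thm:main} becomes a condition on the lens space alone.

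\begin{theorem}
Suppose that $r=2g(K)-1$ in Theorem \ref{thm:main}. Then $a_1$ is odd and $a_2,\dots,a_m$ are all even. If moreover $K$ is a hyperbolic $L$-space knot, then $k>\ell$.
\label{thm:Lspace}
\end{theorem}

\begin{corollary}
The Cabling Conjecture holds for all $L$-space knots of genus $g\leq 50$, except possibly when $g\in\{11,20,28,29,33,38,47\}$.
\label{cor:list}
\end{corollary}

The corollary was known when $2g-1$ is a prime power \cite{GAS86,BD25}, which leaves twenty genera in this range, beginning with $g=8$. Our results fall short of the Cabling Conjecture, even for $L$-space knots. That case would follow if the $n_i$ could always be taken to vanish, since $2g(K)-1$ would then be prime to $\ell$. We have not been able to show this.

Contact topology was brought to reducible surgeries by Lidman and Sivek \cite{LS16}. They use Legendrian surgery in the standard contact $S^3$, and so need the slope to be less than the maximal Thurston--Bennequin number. We work instead with Legendrian knots in possibly overtwisted contact structures, which removes the restriction on the slope and brings in the genus. Li, Wan, and Zhou used such knots to show that every negative surgery on a knot in $S^3$ carries a tight contact structure \cite{LWZ25}, and Hedden and Plamenevskaya related contact invariants of surgeries to the dual knot in the fibered case \cite{HP13}. We need the $\spinc$ structure of the contact structure, so we give a proof along these lines that keeps track of it. The other ingredient is the position of the dual knot in the lens space summand, which we extract from an edge count of Zufelt \cite{Zuf14}.

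\section*{Organization}

Knots are mirrored as needed to make reducing slopes positive, and Floer homology has coefficients in $\F=\F_2$. We write $g=g(K)$ and $M=S^3_r(K)$, and $K^*\subset M$ denotes the core of the surgery solid torus.

Section \ref{sec:background} collects background on great webs, lens spaces, the knot Floer complex of $K^*$, and contact invariants.

Section \ref{sec:lens} shows that $K^*$ represents a core in the homology of a lens space summand.

Section \ref{sec:tight} constructs a tight contact structure on $-M$ whose $\spinc$ structure records $g$.

Section \ref{sec:proofs} restricts this contact structure to the lens space, and proves the theorems and corollaries above.

\section{Background Material}
\label{sec:background}

We assume familiarity with Heegaard Floer and knot Floer homology, and with convex surfaces and bypasses as in \cite{Hon00}.

\subsection{Great webs}
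\label{subsec:webs}

Let $K$ be hyperbolic and $M$ reducible. Choose a reducing sphere $\widehat P\subset M$ meeting $K^*$ in the least possible number $n$ of points. It meets the surgery solid torus in $n$ meridian disks, the \textit{vertices} of $\widehat P$, which we number $1,\dots,n$ along $K^*$. Since $\widehat P$ separates $M$, the knot $K^*$ crosses it in one direction at odd vertices and in the other direction at even vertices.

Thin position provides a sphere $\widehat Q\subset S^3$ whose part in the knot exterior meets $\widehat P$ essentially \cite{Gab87}. The arcs of intersection are the edges of a graph in $\widehat P$ and of a graph in $\widehat Q$. Each vertex of $\widehat Q$ meets each vertex of $\widehat P$ once, so the edge ends at a vertex of $\widehat Q$ carry the labels $1,\dots,n$ once each. A \textit{Scharlemann cycle} is the boundary of a disk face in $\widehat Q$ whose vertices all have the same sign and whose corners all lie between the same two consecutive labels.

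The following combines the great webs of Gordon and Luecke \cite{GL89} with Hoffman's theorem on great cycles \cite{Hof98}. It is proved in this form in \cite[Section 2.3]{Zuf14}.

\begin{theorem}
After a cyclic relabeling, there is a set $\Lambda$ of vertices of $\widehat Q$, all of the same sign, with the following properties. Call an edge with both ends in $\Lambda$ a $\Lambda$-edge.
\begin{itemize}
\item Every edge with label $1$ or $2$ at a vertex of $\Lambda$ is a $\Lambda$-edge.
\item For each $x\neq1,2$, the edge with label $x$ is a $\Lambda$-edge at all but exactly one vertex of $\Lambda$.
\item There is a Scharlemann cycle $\sigma$ with labels $1,2$ that consists of $\ell\geq2$ of the $\Lambda$-edges.
\end{itemize}
\label{thm:web}
\end{theorem}

By the parity rule, every $\Lambda$-edge joins an odd vertex of $\widehat P$ to an even one.

\subsection{Lens spaces and their tight contact structures}
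\label{subsec:lens}

Let $\ell/q=[a_1,\dots,a_m]$ with $0<q<\ell$, and define the $p_i$ as in the introduction. They increase strictly, with $p_{m+1}=\ell$ and $p_mq\equiv1\pmod\ell$. Summing $(a_i-2)p_i=(p_{i+1}-p_i)-(p_i-p_{i-1})$ gives
\begin{equation}
\sum_{i=1}^{j}(a_i-2)p_i=p_{j+1}-p_j-1\qquad\text{for }0\leq j\leq m.
\label{eq:telescope}
\end{equation}

The manifold $-L(\ell,q)=S^3_{-\ell/q}(U)$ is surgery on a chain of unknots with framings $-a_1,\dots,-a_m$, the first of which is $U$. Orient the chain so that adjacent components have linking number $1$, and let $N$ be the linking matrix. The meridians satisfy $\mu_i=p_i\mu_1$ in homology, and $\mu_1$ is the core of a Heegaard solid torus. We normalize the linking form by $\lk(\mu_i,\mu_j)=-(N^{-1})_{ij}$, so that $\lk(\mu_1,\mu_1)=q/\ell$. Since $N$ takes $(p_1,\dots,p_m)$ to $(0,\dots,0,-\ell)$, we have
\begin{equation}
(N^{-1})_{im}=-p_i/\ell.
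\label{eq:inverse}
\end{equation}

\begin{theorem}[\cite{Gir00,Hon00}]
Every tight contact structure on $-L(\ell,q)$ is isotopic to Legendrian surgery on a realization of this chain in the standard contact $S^3$, with rotation numbers
\[
\rho_i=a_i-2-2n_i,\qquad 0\leq n_i\leq a_i-2.
\]
\label{thm:classification}
\end{theorem}

We use three further facts.
\begin{itemize}
\item The $\spinc$ structure of a Legendrian surgery extends over the surgery cobordism, with first Chern class evaluating on each $2$-handle as the rotation number \cite{Gom98}.
\item A tight contact structure on a connected sum is the contact connected sum of tight contact structures on the summands \cite{Col97}.
\item The $d$-invariant is additive under connected sum. If a rational homology sphere $(Z,\s)$ bounds $(W,\mathfrak t)$, then $d(Z,\s)\equiv(c_1(\mathfrak t)^2-\operatorname{sign}(W))/4 \pmod 2$ \cite[Theorem 1.2]{OS03}.
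\end{itemize}
The last fact implies that if $\tilde x\in H^2(W)$ restricts to $x\in H^2(Z)$, then
\begin{equation}
d(Z,\s-x)-d(Z,\s)\equiv \tilde x\cdot\tilde x-c_1(\mathfrak t)\cdot\tilde x\pmod 2.
\label{eq:dmod2}
\end{equation}

\subsection{The knot Floer complex of the dual knot}
\label{subsec:dual}

Let $C$ be a reduced model for $\mathit{CFK}^\infty(K)$. Thus $C$ is supported in $|j-i|\leq g$, and each term of its differential strictly lowers $i$ or $j$. Put
\[
\widehat A_s=C\{\max(i,j-s)=0\},\qquad \widehat B_s=C\{i=0\}.
\]
For an integer $r>0$, the complex $\CF(M)$ is the mapping cone $\widehat{\mathbb X}$ of the maps $\hat v_s:\widehat A_s\to\widehat B_s$ and $\hat h_s:\widehat A_s\to\widehat B_{s+r}$. As usual we truncate it to the $\widehat A_s$ with $-b\leq s\leq b$ and the $\widehat B_s$ with $r-b\leq s\leq b$, for some large $b$. The map $\hat h_s$ is a quasi-isomorphism when $s\leq -g$.

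\begin{theorem}[{\cite[Theorem 1.1]{HL24}}]
The complex $\CF(M)$, with the Alexander filtration given by $K^*$, is filtered homotopy equivalent to $\widehat{\mathbb X}$ with the filtration
\[
\mathcal J=\max(i-1,j-s)+\frac{2s+r-1}{2r}\ \text{ on }\widehat A_s,
\qquad
\mathcal J=-1+\frac{2s+r-1}{2r}\ \text{ on }\widehat B_s.
\]
\label{thm:HL}
\end{theorem}

By conjugation symmetry, this filtered homotopy type, summed over all $\spinc$ structures, does not depend on the orientation of $K^*$.

\subsection{Contact invariants}
\label{subsec:contact}

Let $X$ be the exterior of a non-trivial knot, and let $F\subset X$ be a Seifert surface of minimal genus. Let $\Gamma\subset\partial X$ be a pair of sutures of slope $-r$ meeting $\partial F$ in $2r$ points. Then $\SFH(-X,-\Gamma)$ is the knot Floer homology of the core of the filling along this slope, with the ambient orientation reversed.

\begin{proposition}
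There is a contact structure $\eta$ on $X$, with convex boundary and dividing set $\Gamma$, such that:
\begin{itemize}
\item $F$ is convex with Legendrian boundary, and its dividing set consists of $r$ arcs cutting off disjoint half-disks.
\item The contact invariant $\EH(\eta)\in\SFH(-X,-\Gamma)$ is non-zero, and lies in the highest or the lowest Alexander grading of this group.
\end{itemize}
\label{prop:EH}
\end{proposition}

\begin{proof}
Decomposing $(X,\Gamma)$ along $F$ gives the sutured complement of $F$, which is taut and so has a taut sutured hierarchy \cite{Gab83}. Following \cite{HKM00}, glue up this hierarchy from tight balls, using a boundary-parallel dividing set on each decomposing surface and finishing with $F$. By \cite[Theorem 6.2]{HKM09}, each gluing takes the contact invariant to the contact invariant under Juh\'asz's inclusion of sutured Floer homology as a direct summand. Hence $\EH(\eta)\neq0$. The summand associated to $F$ consists of the outer $\spinc$ structures, which form an extreme Alexander grading \cite{Juh08}.
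\end{proof}

An oriented Legendrian knot $\mathcal L$ in a closed contact manifold $(Z,\xi)$ has an invariant $\widehat{\mathfrak L}(\mathcal L)\in\HFK(-Z,\mathcal L)$ \cite{LOSS09}. We need two of its properties.
\begin{itemize}
\item[(L1)] By construction, a generator of a doubly-pointed Heegaard diagram represents both the contact invariant $c(\xi)\in\HF(-Z)$ and, in the associated graded complex, the class $\widehat{\mathfrak L}(\mathcal L)$.
\item[(L2)] Attach a basic slice to the complement of a standard neighborhood of $\mathcal L$ so that the dividing curves become meridians. The contact invariant of the result is identified with $\widehat{\mathfrak L}(\mathcal L)$, where the two signs of the basic slice correspond to the two orientations of $\mathcal L$ \cite{SV09}.
\end{itemize}

\begin{remark}
These properties are usually stated for null-homologous knots. Both are statements about the Heegaard diagram of an open book containing $\mathcal L$ on a page, and their proofs make no use of the homology class of $\mathcal L$. We apply them in a rational homology sphere, where the Alexander grading takes rational values.
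\end{remark}

\section{The dual knot in the lens space summand}
\label{sec:lens}

Throughout this section $K$ is hyperbolic, $M$ is reducible, and $\widehat P$, $\Lambda$, and $\sigma$ are as in Subsection \ref{subsec:webs}. The $\ell$ edges of $\sigma$ join the vertices $1$ and $2$ of $\widehat P$. Together with these vertices they cut $\widehat P$ into $\ell$ disks, which we call \textit{regions}. The count in the next lemma is the one used in \cite[Section 3]{Zuf14} to show that $\ell$ divides $|\Lambda|$.

\begin{lemma}
Each region contains as many odd vertices as even vertices.
\label{lem:balanced}
\end{lemma}

\begin{proof}
Let $v=|\Lambda|$, so that $v\geq\ell\geq2$. By Theorem \ref{thm:web}, the vertices $1$ and $2$ each meet $v$ of the $\Lambda$-edges, and every other vertex of $\widehat P$ meets $v-1$ of them. Suppose that a region contains $o$ odd and $e$ even vertices, and that $u_1$ and $u_2$ of the $\Lambda$-edges in its interior meet the vertices $1$ and $2$, respectively. Counting the $\Lambda$-edges in its interior by their odd ends and by their even ends gives
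\[
u_1+(v-1)\,o=u_2+(v-1)\,e.
\]
The edges of $\sigma$ are not interior to any region, so $0\leq u_1,u_2\leq v-\ell<v-1$. Therefore $u_1=u_2$ and $o=e$.
\end{proof}

\begin{proposition}
We have $r=\ell k$ with $k$ prime to $\ell$. If $0<q<\ell$ is the inverse of $k$ modulo $\ell$, then there is a decomposition $-M\cong(-L(\ell,q))\,\#\,(-Y)$ in which the component of $[K^*]$ in $H_1(-L(\ell,q))$ is $\pm\mu_1$.
\label{prop:core}
\end{proposition}

\begin{proof}
Let $H$ be the part of the surgery solid torus between the vertices $1$ and $2$, and let $D$ be the face bounded by $\sigma$. Take a regular neighborhood $E$ of $\widehat P\cup H\cup D$, and cap off its two boundary spheres with balls. The collar of $\widehat P$, the ball on the side opposite to $H$, and the $1$-handle $H$ together form a solid torus $V$. The curve $\partial D$ runs $\ell$ times along $V$, always in the same direction. So the capped manifold is a lens space $L$ of order $\ell$, with $V$ as a Heegaard solid torus, and $M\cong L\,\#\,Y$ for some $Y$. Since $H_1(M)\cong\Z/r\Z$, the order $k$ of $H_1(Y)$ is prime to $\ell$ and $r=\ell k$.

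The projection $H_1(M)\to H_1(L)$ is induced by collapsing the two components of $M\setminus E$ onto the two balls. The knot $K^*$ meets $E$ in one arc through $H$, which closes up to the core of $V$, and in one short arc through each of the vertices $3,\dots,n$. Each short arc joins the two boundary spheres of $E$. Those through a given region are parallel in $E$, and are directed according to the parity of the vertex. By Lemma \ref{lem:balanced} they cancel in homology, so $[K^*]$ projects to the class of the core of $V$.

Identify $-L$ with $S^3_{-\ell/q}(U)$ so that $V$ is the exterior of $U$, for some $0<q<\ell$. The core of $V$ is then $\pm\mu_1$, and it remains to determine $q$. The manifold $-M$ is $(-r)$-surgery on the mirror of $K$, and $K^*$ is isotopic to a meridian, so $\lk(K^*,K^*)=1/r$. Multiplication by $k$ kills $H_1(Y)$, which gives
\[
\frac1\ell=\lk(k[K^*],[K^*])=k\,\lk(\mu_1,\mu_1)=\frac{kq}{\ell}\quad\text{in }\Q/\Z.
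\]
Thus $kq\equiv1\pmod\ell$.
\end{proof}

\section{A tight contact structure that records the genus}
\label{sec:tight}

In this section $K$ is any non-trivial knot and $r\geq2$ is any integer. We first show that the bottom of the knot Floer homology of $K^*$ survives in $\HF(M)$. The last step of the proof is close to an argument of Baldwin and Vela-Vick about the next-to-top Alexander grading \cite{BVV18}.

\begin{lemma}
Let $A_0$ be the lowest Alexander grading of $\HFK(M,K^*)$. The map
\[
\HFK(M,K^*,A_0)\longrightarrow\HF(M)
\]
induced by the inclusion of the lowest filtration level is injective.
\label{lem:survive}
\end{lemma}

\begin{proof}
Let $G=C\{i=0,\,j=-g\}\cong\HFK(K,-g)$, which is non-zero by genus detection. In the notation of Theorem \ref{thm:HL}, the subcomplex $\mathcal F\subset\widehat{\mathbb X}$ on which $\mathcal J\leq-(2g-1+r)/2r$ is
\[
\mathcal F=\Big(\bigoplus_{s\leq 1-g-r}\widehat A_s\ \oplus\bigoplus_{s\leq1-g}\widehat B_s\Big)\oplus G,
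\]
where $G$ is regarded as a subspace of $\widehat A_{1-g}$. The terms in parentheses form a subcomplex, which is acyclic because the maps $\hat h_s$ match them by quasi-isomorphisms. All lower filtration levels are acyclic for the same reason. Hence $A_0=-(2g-1+r)/2r$ and
\[
\HFK(M,K^*,A_0)\cong H_*(\mathcal F)\cong G.
\]
The projection $\widehat{\mathbb X}\to\widehat A_{1-g}$ is a chain map, so it is enough to show that $G\to H_*(\widehat A_{1-g})$ is injective.

As a vector space,
\[
\widehat A_{1-g}=G\oplus C\{i\leq0,\ j=1-g\}.
\]
Suppose that $x\in G$ is the boundary in $\widehat A_{1-g}$ of a chain $y$. The differential vanishes on $G$, so we may take $y$ in the second summand. Then $y$ is a cycle in the row $C\{j=1-g\}$. Its boundary in the two-row complex $C\{-g\leq j\leq1-g\}$ is a cycle $z$ in the row $C\{j=-g\}$, and $x$ is the component of $z$ at $i=0$.

Each row has homology $\HF(S^3)\cong\F$, and the generator of the lower row is $U$ times that of the upper row. Their Maslov gradings differ by two, so the connecting homomorphism between the rows vanishes. Therefore $z$ is a boundary in $C\{j=-g\}$. This row is supported in $i\leq0$, and its differential strictly lowers $i$ because $C$ is reduced. So $z$ is supported in $i<0$, and $x=0$.
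\end{proof}

Let $\overline K$ be the mirror of $K$, and let $W$ be the trace of $(-r)$-surgery on $\overline K$, so that $\partial W=-M$.

\begin{proposition}
There is a tight contact structure $\xi$ on $-M$ whose $\spinc$ structure extends over $W$ with first Chern class evaluating to $\pm(2g-2+r)$ on a generator of $H_2(W)$.
\label{prop:tight}
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:EH} to the exterior $X$ of $\overline K$. The sutures $\Gamma$ are longitudes of $\overline K$, so $(X,\eta)$ is the complement of a standard neighborhood of a Legendrian representative $\mathcal L_0$ of $\overline K$ with $\tb(\mathcal L_0)=-r$. The ambient contact structure on $S^3$ may be overtwisted.

Since $r\geq2$, any one of the half-disks on $F$ gives a bypass \cite[Proposition 3.18]{Hon00}. This exhibits $\mathcal L_0$ as a stabilization of a Legendrian knot $\mathcal L$ with $\tb(\mathcal L)=1-r$ \cite{EH01}. Removing the bypass from $F$ leaves a convex Seifert surface for $\mathcal L$. Its dividing set cuts it into $r-1$ half-disks of one sign, and a surface of Euler characteristic $1-2g$ of the other sign. Hence
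\[
\rot(\mathcal L)=\pm\big((r-1)-(1-2g)\big)=\pm(2g-2+r).
\]
Let $(-M,\xi)$ be the result of Legendrian surgery on $\mathcal L$. Its $\spinc$ structure is as claimed, and we show that it is tight by proving $c(\xi)\neq0$.

The surgery solid torus is a standard neighborhood of a Legendrian representative $\mathcal L^*$ of $K^*$, which has the same contact complement as $\mathcal L$. Because $\mathcal L_0$ is a stabilization of $\mathcal L$, we recover $(X,\eta)$ from this complement by attaching a basic slice that changes the slope of the dividing curves from $1-r$ to $-r$. The latter is the meridian of $\mathcal L^*$. By (L2), one of the orientations of $\mathcal L^*$ has
\[
\widehat{\mathfrak L}(\mathcal L^*)=\EH(\eta)\in\HFK(M,K^*).
\]
This class is non-zero and lies in an extreme Alexander grading.

Pass to a reduced model of the filtered complex $\CF(M)$. By (L1), the class $c(\xi)\in\HF(M)$ is represented by a cycle whose term of highest Alexander grading is $\widehat{\mathfrak L}(\mathcal L^*)$. If this grading is the highest in the complex, the cycle cannot be a boundary, since the differential strictly lowers the filtration. If it is the lowest, the cycle is not a boundary by Lemma \ref{lem:survive}. In either case $c(\xi)\neq0$.
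\end{proof}

\section{Restricting to the lens space}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
If $K$ is a torus knot or a satellite, then it is a cable and $r$ is the cabling slope \cite{Mos71,Sch90}. By \eqref{eq:cable}, the theorem holds with every $n_i=0$. So assume that $K$ is hyperbolic, and take the decomposition
\[
-M\cong(-L(\ell,q))\,\#\,(-Y)
\]
from Proposition \ref{prop:core}. Since $kq\equiv 1\pmod\ell$, we have $L(\ell,q)\cong L(\ell,k)$ and $p_m\equiv k\pmod\ell$.

Let $\xi$ be the tight contact structure from Proposition \ref{prop:tight}, and let $\s$ be its $\spinc$ structure. Put $c=2g-2+r$. Choose the generator $e$ of $H^2(W)$ so that $\s$ extends over $W$ with first Chern class $ce$. Then $e\cdot e=-1/r$, and $e$ restricts to $\PD[K^*]$ for a suitable orientation of $K^*$. Let $x=k\PD[K^*]$. Taking $\tilde x=ke$ in \eqref{eq:dmod2} gives
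\begin{equation}
d(-M,\s-x)-d(-M,\s)\equiv\frac{ck-k^2}{r}=\frac{c-k}{\ell}\pmod2.
\label{eq:trace}
\end{equation}

We now compute the same difference from the connected sum. Let $W'$ be the trace of surgery on the chain in Subsection \ref{subsec:lens}, and let $e_1,\dots,e_m$ be the basis of $H^2(W')$ dual to its $2$-handles. Then $e_i\cdot e_j=(N^{-1})_{ij}$, and $e_m$ and $p_me_1$ have the same restriction to the boundary. By Proposition \ref{prop:core}, after reversing the whole chain if necessary, $e_1$ restricts to the lens space component of $\PD[K^*]$. The class $x$ is therefore the restriction of $e_m$ on the lens space, and it is zero on $Y$.

By Colin's theorem $\xi=\xi_L\,\#\,\xi_Y$, with $\xi_L$ a tight contact structure on $-L(\ell,q)$. By Theorem \ref{thm:classification}, the $\spinc$ structure of $\xi_L$ extends over $W'$ with first Chern class $\sum\rho_ie_i$, where $\rho_i=a_i-2-2n_i$ and $0\leq n_i\leq a_i-2$. Additivity of $d$, together with \eqref{eq:dmod2} for $\tilde x=e_m$ and \eqref{eq:inverse}, gives
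\begin{equation}
d(-M,\s-x)-d(-M,\s)\equiv\frac1\ell\Big(\sum_{i=1}^m\rho_ip_i-p_m\Big)\pmod2.
\label{eq:plumbing}
\end{equation}

By \eqref{eq:telescope} we have $\sum\rho_ip_i=\ell-p_m-1-2\sum n_ip_i$. Comparing \eqref{eq:trace} with \eqref{eq:plumbing}, and using $2p_m\equiv2k\pmod{2\ell}$, we obtain
\[
2g-2+\ell k-k\equiv\ell-1-2k-2\sum_{i=1}^m n_ip_i\pmod{2\ell}.
\]
Hence
\[
2g\equiv \ell+1-k-\ell k-2\sum_{i=1}^m n_ip_i\equiv(\ell-1)(k-1)-2\sum_{i=1}^m n_ip_i\pmod{2\ell},
\]
and dividing by two gives \eqref{eq:main}.
\end{proof}

Equation \eqref{eq:telescope} also shows that $0\leq\sum n_ip_i\leq\ell-p_m-1$. Since $p_m=k_0$, this accounts for the excluded residues mentioned after the statement of the theorem.

\subsection{Prime powers, projective planes, and slice knots}

\begin{proof}[Proof of Corollary \ref{cor:primepower}]
Mirroring preserves the genus, so it suffices to treat $S^3_r(K)$. Suppose it is reducible. Since $r$ is a prime power, Theorem \ref{thm:main} has $\ell=r$ and $k=1$. Then $m=1$ and $a_1=r$, so $g\equiv-n_1\pmod r$ with $0\leq n_1\leq r-2$. This contradicts $g\equiv1\pmod r$.
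\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RP3}]
If $Y$ is not a lens space, then uniqueness of the prime decomposition forces $\ell=2$ and $k=r/2$ in Theorem \ref{thm:main}. Here $m=1$ and $a_1=2$, so $g\equiv(k-1)/2\pmod 2$. If $Y$ is a lens space, then Greene's classification \cite{Gre15} shows that $K$ is the $(2,r/2)$-cable of the unknot or of a torus knot, and \eqref{eq:cable} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:slice}]
Bodish and DeYeso show that if a reducible surgery on a hyperbolic slice knot is the connected sum of a lens space with $Y$, then $Y$ is an integer homology sphere \cite{BD25}. So $k=1$ in Theorem \ref{thm:main}, and $g\not\equiv1\pmod r$ as in the proof of Corollary \ref{cor:primepower}. By the same result an $\R P^3$ summand forces $r=2$, and then $g$ is even.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Lspace}}

\begin{proof}
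Put $\rho_i=a_i-2-2n_i$ and $\Sigma=\sum\rho_ip_i$. Doubling \eqref{eq:main} and using \eqref{eq:telescope} gives
\[
\Sigma\equiv2g-2=r-1\equiv-1\pmod\ell.
\]
Since $|\rho_i|\leq a_i-2$, Equation \eqref{eq:telescope} also gives $|\Sigma|\leq\ell-p_m-1\leq\ell-2$. So $\Sigma=-1$. Let $j$ be the largest index with $\rho_j\neq0$. Then
\[
1=|\Sigma|\geq p_j-\sum_{i<j}(a_i-2)p_i=p_{j-1}+1,
\]
which forces $j=1$. Thus $\rho_1=-1$ and $\rho_i=0$ for $i\geq2$. As $\rho_i\equiv a_i\pmod2$, the first claim follows.

For the second claim we extend the rank count that Gonz\'alez-Acu\~na and Short used for $k=1$ \cite[Proposition 1.4]{GAS86}. Let $B=\pi_1(Y)$, so that $\pi_1(M)=\Z/\ell\Z*B$. By the Kurosh subgroup theorem, the commutator subgroup of $\pi_1(M)$ is the free product of $\ell$ copies of $[B,B]$ with a free group of rank $(\ell-1)(k-1)$. An $L$-space knot is fibered \cite{Ni07}, so this subgroup is a quotient of a free group of rank $2g=\ell k+1$. Grushko's theorem now gives
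\begin{equation}
\ell\cdot\rank\,[B,B]\leq \ell k+1-(\ell-1)(k-1)=\ell+k.
\label{eq:grushko}
\end{equation}

Suppose that $[B,B]$ is cyclic, so that $B$ is virtually cyclic. If $B$ is infinite then $Y$ is $S^1\times S^2$ or $\R P^3\,\#\,\R P^3$, contrary to the fact that $|H_1(Y)|=k$ is odd. So $B$ is finite, and $Y$ is spherical by geometrization. A non-cyclic spherical $3$-manifold group whose abelianization has odd order is of tetrahedral or icosahedral type, and its commutator subgroup contains the quaternion group. Hence $B$ is cyclic. Since $M$ is reducible, it is then a connected sum of two lens spaces, and $K$ is a cable by \cite{Gre15}. This contradicts hyperbolicity.

Therefore $\rank\,[B,B]\geq2$, and \eqref{eq:grushko} gives $k\geq\ell$. The inequality is strict because $k$ and $\ell$ are coprime.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
A counterexample is hyperbolic, and has $r=2g-1\leq99$ by \cite{HLZ15}. Theorem \ref{thm:Lspace} gives $r=\ell k$ with $3\leq\ell<k$ odd and coprime, so $\ell\leq9$. The expansions it permits are:
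\[
\begin{array}{c|l|l|l}
\ell&[a_1,\dots,a_m]&k \bmod \ell&\text{odd } k \text{ with } \ell<k\leq 99/\ell\\ \hline
3&[3]&1&7,\ 13,\ 19,\ 25,\ 31\\
5&[5],\ [3,2]&1,\ 3&11,\ 13\\
7&[7],\ [3,2,2]&1,\ 5&\text{none}\\
9&[9],\ [5,2],\ [3,2,2,2]&1,\ 5,\ 7&\text{none}
\end{array}
\]
So $r\in\{21,39,55,57,65,75,93\}$, which gives the genera listed.
\end{proof}

\begin{thebibliography}{LOSS09}

\bibitem[BVV18]{BVV18} J.~A. Baldwin and D.~S. Vela-Vick, \emph{A note on the knot Floer homology of fibered knots}, Algebr. Geom. Topol. 18 (2018).

\bibitem[BD25]{BD25} H. Bodish and R. DeYeso III, \emph{Obstructing reducible surgeries: slice genus and thickness bounds}, Michigan Math. J. (2025), arXiv:2209.01672.

\bibitem[BZ96]{BZ96} S. Boyer and X. Zhang, \emph{Reducing Dehn filling and toroidal Dehn filling}, Topology Appl. 68 (1996).

\bibitem[Col97]{Col97} V. Colin, \emph{Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de contact tendues}, C. R. Acad. Sci. Paris S\'er. I Math. 324 (1997).

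\bibitem[DeY25]{DeY25} R. DeYeso III, \emph{Thin knots and the cabling conjecture}, Algebr. Geom. Topol. 25 (2025), 4547--4583.

\bibitem[EH01]{EH01} J.~B. Etnyre and K. Honda, \emph{Knots and contact geometry I: torus knots and the figure eight knot}, J. Symplectic Geom. 1 (2001).

\bibitem[EM92]{EM92} M. Eudave-Mu\~noz, \emph{Band sums of links which yield composite links. The cabling conjecture for strongly invertible knots}, Trans. Amer. Math. Soc. 330 (1992).

\bibitem[Gab83]{Gab83} D. Gabai, \emph{Foliations and the topology of $3$-manifolds}, J. Differential Geom. 18 (1983).

\bibitem[Gab87]{Gab87} D. Gabai, \emph{Foliations and the topology of $3$-manifolds. III}, J. Differential Geom. 26 (1987).

\bibitem[Gir00]{Gir00} E. Giroux, \emph{Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. 141 (2000).

\bibitem[Gom98]{Gom98} R.~E. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. 148 (1998).

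\bibitem[GAS86]{GAS86} F. Gonz\'alez-Acu\~na and H. Short, \emph{Knot surgery and primeness}, Math. Proc. Cambridge Philos. Soc. 99 (1986).

\bibitem[GL87]{GL87} C.~McA. Gordon and J. Luecke, \emph{Only integral Dehn surgeries can yield reducible manifolds}, Math. Proc. Cambridge Philos. Soc. 102 (1987).

\bibitem[GL89]{GL89} C.~McA. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989).

\bibitem[Gre15]{Gre15} J.~E. Greene, \emph{L-space surgeries, genus bounds, and the cabling conjecture}, J. Differential Geom. 100 (2015).

\bibitem[Gro16]{Gro16} C. Grove, \emph{Cabling conjecture for small bridge number}, arXiv:1507.01317.

\bibitem[HL24]{HL24} M. Hedden and A.~S. Levine, \emph{A surgery formula for knot Floer homology}, Quantum Topol. 15 (2024).

\bibitem[HP13]{HP13} M. Hedden and O. Plamenevskaya, \emph{Dehn surgery, rational open books and knot Floer homology}, Algebr. Geom. Topol. 13 (2013).

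\bibitem[Hof98]{Hof98} J.~A. Hoffman, \emph{There are no strict great $x$-cycles after a reducing or $P^2$ surgery on a knot}, J. Knot Theory Ramifications 7 (1998).

\bibitem[HLZ15]{HLZ15} J. Hom, T. Lidman, and N. Zufelt, \emph{Reducible surgeries and Heegaard Floer homology}, Math. Res. Lett. 22 (2015).

\bibitem[Hon00]{Hon00} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000).

\bibitem[HKM00]{HKM00} K. Honda, W.~H. Kazez, and G. Mati\'c, \emph{Tight contact structures and taut foliations}, Geom. Topol. 4 (2000).

\bibitem[HKM09]{HKM09} K. Honda, W.~H. Kazez, and G. Mati\'c, \emph{The contact invariant in sutured Floer homology}, Invent. Math. 176 (2009).

\bibitem[Juh08]{Juh08} A. Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. 12 (2008).

\bibitem[LWZ25]{LWZ25} Z. Li, S. Wan, and H. Zhou, \emph{Surgeries on knots and tight contact structures}, preprint (2025).

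\bibitem[LS16]{LS16} T. Lidman and S. Sivek, \emph{Contact structures and reducible surgeries}, Compos. Math. 152 (2016).

\bibitem[LOSS09]{LOSS09} P. Lisca, P. Ozsv\'ath, A.~I. Stipsicz, and Z. Szab\'o, \emph{Heegaard Floer invariants of Legendrian knots in contact three-manifolds}, J. Eur. Math. Soc. 11 (2009).

\bibitem[MS03]{MS03} D. Matignon and N. Sayari, \emph{Longitudinal slope and Dehn fillings}, Hiroshima Math. J. 33 (2003).

\bibitem[MT92]{MT92} W. Menasco and M. Thistlethwaite, \emph{Surfaces with boundary in alternating knot exteriors}, J. Reine Angew. Math. 426 (1992).

\bibitem[Mos71]{Mos71} L. Moser, \emph{Elementary surgery along a torus knot}, Pacific J. Math. 38 (1971).

\bibitem[Ni07]{Ni07} Y. Ni, \emph{Knot Floer homology detects fibred knots}, Invent. Math. 170 (2007).

\bibitem[OS03]{OS03} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

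\bibitem[Sch90]{Sch90} M. Scharlemann, \emph{Producing reducible $3$-manifolds by surgery on a knot}, Topology 29 (1990).

\bibitem[SV09]{SV09} A.~I. Stipsicz and V. V\'ertesi, \emph{On invariants for Legendrian knots}, Pacific J. Math. 239 (2009).

\bibitem[Zuf14]{Zuf14} N. Zufelt, \emph{Divisibility of great webs and reducible Dehn surgery}, arXiv:1410.3442.

\end{thebibliography}

\end{document}
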